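\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\real}{\mathbb{R}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\pf}{\noindent{\em Proof: }}

\begin{document}

\title{Smooth pseudo-Anosov Reeb flows via helicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We take up the problem, posed by Etnyre and Ghrist, of deciding which closed
three-manifolds carry a pseudo-Anosov Reeb flow with $C^\infty$ splitting. A
transitive pseudo-Anosov flow has such a model exactly when one of its invariant
measures has maximal entropy for the time defined by linking with that same
measure. The model is then a branched form of the hyperbolic geodesic flow. On a
rational homology sphere, such a measure exists as soon as all invariant measures
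have positive helicity. It follows that every right- or left-handed transitive
Anosov flow is algebraic.
\end{abstract}

\maketitle

\section{Reeb flows and smooth splittings}

General references for this section are \cite{Gei08} for contact geometry and
\cite{BM} for pseudo-Anosov flows. Throughout, $M$ is a closed connected oriented
3-manifold.

A {\em contact form} is a 1-form $\alpha$ with $\alpha\wedge d\alpha>0$. Its
{\em Reeb flow} is generated by the field in the kernel of $d\alpha$ on which
$\alpha$ equals one. When this flow is Anosov, $\ker\alpha$ splits into stable and
unstable line fields. Asking that the splitting be $C^\infty$ is very restrictive:
Ghys \cite{Ghy87} showed that only the algebraic flows remain (see \cite{BFL92} for
higher dimensions).

While building tight contact structures from Reeb dynamics, Etnyre and Ghrist
\cite{EG99} noticed that many more examples appear once singular orbits are
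allowed. A geodesic flow lifts to any cover branched along closed orbits, and the
lift is a pseudo-Anosov Reeb flow whose splitting is smooth off the branch locus.
They asked for a classification of the manifolds that carry such flows. The Reeb
condition by itself has since been studied in depth
\cite{Mar23,Zun24,CP25}. To our knowledge the smoothness condition has not been
treated.

We give a criterion that refers only to the topological flow. A null-homologous
invariant measure $\mu$ defines a clock, which assigns to a closed orbit its
linking number with $\mu$. We call $\mu$ {\em balanced} if, suitably scaled, it is
the measure of maximal entropy for its own clock. We prove that a transitive
pseudo-Anosov flow is orbit equivalent to a Reeb flow with $C^\infty$ splitting if
and only if it has a balanced measure (Theorem~\ref{thm_class}). On a rational
homology sphere the balanced measures are the critical points of
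\[
 \mu\longmapsto h(\mu)-\tfrac12\lk(\mu,\mu),
\]
where $h$ is entropy and $\lk(\mu,\mu)$ is Arnold's helicity \cite{Arn86}. We deduce
that {\em if every invariant measure has positive helicity, then the flow is a
branched form of the hyperbolic geodesic flow} (Theorem~\ref{thm_hel}). Thus an
inequality between linking numbers of closed orbits produces a contact form, a
smooth splitting and a locally homogeneous geometry.

This is a rigidity theorem even without singular orbits. Ghys \cite{Ghy09} calls a
flow {\em right-handed} if all pairs of invariant measures link positively, and
{\em left-handed} if they all link negatively. Dehornoy \cite{Deh17} proved that the
geodesic flow of a hyperbolic 2-orbifold is left-handed exactly for spheres with
three cone points. We show that no non-algebraic transitive Anosov flow is right-
or left-handed. With singular orbits, by contrast, the hypothesis is often
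satisfied: it holds for all Dehn fillings of a fibered hyperbolic knot exterior
along slopes near, but not equal to, the fiber slope.

The paper is arranged as follows. The rest of this section fixes notation and
recalls two theorems. In \S2 we characterize the flows with smooth splitting, and
in \S3 we construct balanced measures and give the applications. Our answer to the
problem of \cite{EG99} is a necessary and sufficient condition together with an
existence theorem. It is not a list of manifolds, and it does not decide whether
every hyperbolic 3-manifold has a tight contact structure.

\subsection{The dynamics of pseudo-Anosov flows}

For $p\ge2$ let $C_p$ be the $p$-fold cover of $\real^2/\pm1$ branched at the
origin. It is a union of $2p$ quadrants, and $C_2=\real^2$. The coordinates $(x,y)$
are defined on $C_p$ up to a common sign. A pseudo-Anosov flow $\varphi$ has a
{\em flow box} $I\times U$ about each point, with $U\subset C_p$ a square about the
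vertex. In the box the flow runs along $I$, the weak stable and weak unstable
leaves are given by $x=\text{const}$ and $y=\text{const}$, and $(t,x,y)$ is
positively oriented. One has $p=2$ except along finitely many {\em singular
orbits}. Anosov flows are those with no singular orbit. The word {\em leaf} will
always mean weak leaf. Countably many leaves contain a closed orbit, and the others
are planes.

We assume that $\varphi$ is transitive. It then has a {\em Markov family}
\cite{Bru95,BM}. This consists of finitely many disjoint transverse rectangles
$R_i$, with unstable horizontal segments and stable vertical segments. The return
map cuts each $R_i$ into vertical strips and carries them onto horizontal strips
that tile the rectangles. We may assume that there is at most one strip from $R_i$
to $R_j$. Let $U_i$ be the bottom side of $R_i$ and $o_i$ the left end of $U_i$.

The itineraries form an irreducible subshift of finite type $(\Sigma,\sigma)$ of
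positive entropy. The coding is finite-to-one, and it is one-to-one off the
finitely many leaves through the sides of the $R_i$. Each of these leaves contains a
closed orbit; all other closed orbits are called {\em generic}. A future itinerary
$z=(z_0,z_1,\ldots)\in\Sigma^+$ determines a point $u(z)\in U_{z_0}$. We order the
futures with a given first symbol so that $u$ is monotone.

Invariant measures are finite and nonnegative, but not normalized. A closed orbit is
regarded as the measure $dt$ along it. An invariant measure $\mu$ induces a
transverse measure, written $\mu(Q)$ for a transverse rectangle $Q$, and it lifts to
a shift-invariant measure on $\Sigma$. The entropy $h(\mu)$ is scaled so as to be
linear in $\mu$. By Abramov's formula it equals the entropy of any lift, so it
depends only on the transverse measure. Multiples of generic closed orbits are
weakly dense among invariant measures, even after finitely many orbits are discarded
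\cite{Sig74}. We call $\mu$ {\em diffuse} if it charges no closed orbit. By
Poincar\'e recurrence it then charges no leaf.

\begin{thm}[Ghys \cite{Ghy87}]\label{thm_G}
An Anosov Reeb flow on $M$ with $C^\infty$ splitting is orbit equivalent to an
{\em algebraic} flow, that is, up to finite covers, to the geodesic flow of a closed
hyperbolic surface. In particular $M$ is Seifert fibered.
\end{thm}

For a function $W$ on $\Sigma^+$ write $S_nW=\sum_{k<n}W\circ\sigma^k$.

\begin{thm}[Bowen \cite{Bow74}, Walters \cite{Wal01}]\label{thm_B}
Let $W$ be continuous, and suppose that the oscillation of $S_nW$ on cylinders of
length $n$ is bounded independently of $n$. Let $P$ be the supremum of
$h(\nu)-\int W\,d\nu$ over invariant probability measures.
\begin{enumerate}
\item The supremum is attained by a unique measure $\nu_W$, which is ergodic.
\item There is a nonzero finite measure $m$ on $\Sigma^+$ with
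$m(\sigma E)=c\int_Ee^W\,dm$ for all Borel sets $E$ on which $\sigma$ is injective,
if and only if $c=e^P$.
\item Both $m$ and $\nu_W$ give the cylinder of length $n$ about $z$ a mass
comparable to $\exp(-S_nW(z)-nP)$, uniformly in $z$ and $n$.
\end{enumerate}
\end{thm}

In particular, an invariant measure whose marginal on $\Sigma^+$ is absolutely
continuous with respect to $m$ is a multiple of $\nu_W$.

\section{Balanced measures and smooth splittings}

In this section $M$ is arbitrary. We first describe the local models, then the
clock attached to a measure, and then prove the criterion.

\subsection{Model contact forms on $\real\times C_p$}

We say that $\varphi$ is a {\em Reeb flow with $C^\infty$ splitting} if the
following holds. Off the singular orbits, $\varphi$ is the Reeb flow of a smooth
contact form $\alpha$. Each point of $M$ has a flow box, smooth off the singular
orbits, in which
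\begin{equation}\label{eq_box}
 \alpha=dt+\lambda,\qquad d\lambda=\rho\,dx\wedge dy,
\end{equation}
where $\lambda$ is a bounded 1-form on $U$ and $\rho$ extends to a positive
continuous function on all of $U$. The splitting is the intersection of
$\ker\alpha$ with the two foliations. The branched covers of \cite{EG99} are of this
kind. Such a flow preserves a finite measure of full support, so it is transitive.

The basic example, defined for $xy<2$, is
\begin{equation}\label{eq_model}
 \lambda_0=\frac{x\,dy-y\,dx}{2-xy},\qquad \rho_0=\Bigl(1-\frac{xy}{2}\Bigr)^{-2}.
\end{equation}
With $Y=2/y$ we have $d\lambda_0=-2\,dx\wedge dY/(x-Y)^2$. This is the invariant area
form on the space of hyperbolic geodesics with endpoints $x$ and $Y$. So for $p=2$
the model is the geodesic flow of the hyperbolic plane, and for $p>2$ it is a branched
form of that flow. We call $\varphi$ {\em branched algebraic} if the boxes
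\eqref{eq_box} can be chosen with $\lambda=\lambda_0$.

The function $\rho_0$ solves Liouville's equation in the integral form
\begin{equation}\label{eq_liou}
 \log\rho(x,y)=\int_0^x\!\!\int_0^y\rho .
\end{equation}
By Gronwall's inequality, applied in each quadrant, it is the only positive
continuous solution near the vertex.

\subsection{Primitives of invariant measures}\label{prim}

A {\em leafwise path} is a finite concatenation of paths, each lying in a stable or
an unstable leaf. A {\em leafwise cycle} is a real 1-cycle made of such paths. A
leafwise cycle in a flow box projects to a finite grid in $U$, where it bounds acombination $\sum q_aQ_a$ of rectangles. If $\mu$ is a real multiple of a diffuse
measure, we call $\sum q_a\mu(Q_a)$ the {\em flux} of $\mu$ through the cycle. A
{\em primitive} of $\mu$ is a linear function $\beta$ on leafwise cycles that equals
the flux on every cycle in a flow box. For example, $\int\alpha$ is a primitive of
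the measure $\alpha\wedge d\alpha$ in \eqref{eq_box}.

A null-homologous leafwise cycle is a combination of leafwise cycles lying in flow
boxes. To see this, subdivide a bounding chain finely and replace each new edge by a
short leafwise path. Hence two primitives of $\mu$ differ by a class in
$H^1(M;\real)$. Likewise, a primitive vanishes on the boundary of a chain that lies
in leaves.

It is convenient to extend $\beta$ to paths. Cover $M$ by finitely many flow boxes,
with a partition of unity $\{\chi_a\}$. Join a base point to each $z$ in the $a$th box
by a path $\kappa_a(z)$: a fixed leafwise path to the center, followed by an unstable,
a stable and a flow segment. Put $\kappa=\sum\chi_a\kappa_a$, and for a leafwise path
$q$ from $z$ to $z'$ set
\[
 \beta(q)=\beta\bigl(\kappa(z)+q-\kappa(z')\bigr).
\]
This is additive. It is continuous as the segments of $q$ vary, because $\mu$ charges
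no leaf. We may alter it by $g(z')-g(z)$ for any continuous function $g$.

For $z\in\Sigma^+$, let $p_z$ be the path that flows from $u(z)$ to $R_{z_1}$ and then
descends vertically to $u(\sigma z)$. It lies in a stable leaf. Let $\ell(z)$ run
along $U_{z_0}$ from $o_{z_0}$ to $u(z)$, then along $p_z$, then along $U_{z_1}$ to
$o_{z_1}$. The function
\[
 W(z)=\beta(\ell(z))
\]
is continuous on $\Sigma^+$.

\begin{lem}\label{lem_rect}
Suppose that $z,z'\in\Sigma^+$ agree in positions $0,\ldots,n$. Modulo boundaries of
chains in leaves, the cycle
$\sum_{k<n}\bigl(\ell(\sigma^kz)-\ell(\sigma^kz')\bigr)$ is the boundary of a
rectangle in $R_{z_n}$. This rectangle has its vertical sides over $u(\sigma^nz)$ and
$u(\sigma^nz')$, and lies between $U_{z_n}$ and the image of $U_{z_0}$ after $n$
returns. If $z$ has period $n$, then $\sum_{k<n}\ell(\sigma^kz)$ equals the closed
orbit coded by $z$, again modulo boundaries of chains in leaves.
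\end{lem}

\pf The intermediate excursions along the $U_i$ cancel. The concatenation of the
$p_{\sigma^kz}$ is homotopic in its leaf to the path that flows for $n$ returns and
then descends. The segment of $U_{z_0}$ between $u(z)$ and $u(z')$ flows, within its
unstable leaf, to the top of the rectangle. In the periodic case, slide each
$u(\sigma^kz)$ vertically to the closed orbit. \qed

\medskip
The oscillation of $S_nW$ on cylinders of length $n+1$ is therefore at most
$\max_i|\mu(R_i)|$. So {\em Theorem~\ref{thm_B} applies to $W$}, with no regularity
assumption on $\mu$.

For an invariant measure $\nu$, let $\beta(\nu)$ be the $\nu$-integral of the value of
$\beta$ on orbit segments of time one. This is the continuous linear extension of
$\beta$ from closed orbits. By the lemma and density, it equals $\int W\,d\nu$ for any
lift of $\nu$ to $\Sigma$.

A nonzero diffuse measure $\mu$ is {\em balanced} if it has a primitive $\beta$ with
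\begin{equation}\label{eq_bal}
 h(\nu)\le\beta(\nu)\ \text{ for every invariant measure }\nu,
 \qquad h(\mu)=\beta(\mu).
\end{equation}
Equivalently, $P=0$ and $\mu$ is a multiple of $\nu_W$. The notion is unchanged by
orbit equivalences, which we always take to preserve the orientations of $M$ and of
the orbits.

\subsection{Smooth splittings from balanced measures}

Marty \cite{Mar23} made certain Anosov flows into Reeb flows by timing them with the
linking number against a Gibbs measure. Gibbs measures have also been used as
coordinates since Cawley \cite{Caw93}. We combine the two ideas, using the same
measure for both purposes. For smooth contact Anosov flows the resulting statement is
close to Foulon's entropy rigidity theorem \cite{Fou01}.

\begin{thm}\label{thm_class}
For a transitive pseudo-Anosov flow $\varphi$ on $M$, the following are equivalent.
\begin{enumerate}
\item $\varphi$ is orbit equivalent to a Reeb flow with $C^\infty$ splitting.
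\item $\varphi$ is orbit equivalent to a branched algebraic flow.
\item $\varphi$ has a balanced measure.
\end{enumerate}
Given a balanced pair $(\mu,\beta)$, the contact form in {\rm(2)} can be chosen so
that $d\alpha$ is the transverse measure of $\mu$ and $\int\alpha=\beta$ on leafwise
cycles.
\end{thm}

\pf Clearly (2) implies (1). We prove that (3) implies (2) in four steps.

{\em Step 1: the clock runs forward.} By Theorem~\ref{thm_B}, $e^{-S_nW}$ is
comparable to the $\mu$-mass of a cylinder of length $n$. As $\mu$ is diffuse, these
masses tend to zero uniformly. So $S_nW\to\infty$ uniformly.

Let $B(z,s)$ be the value of $\beta$ on the orbit segment of time $s$ starting at $z$.
Over $n$ returns it differs from $S_nW$ by a bounded amount. Hence there is a $T$ with
$B(z,T)>0$ for all $z$. Alter $\beta$ by the function
$g(z)=\frac1T\int_0^TB(z,s)\,ds$. Then $B(z,s)$ is replaced by
\[
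 \frac1T\int_0^sB(\varphi^rz,T)\,dr .
\]
So we may assume that $\beta$ is positive on every forward orbit segment.

{\em Step 2: measures along the leaves.} Take $m$ from Theorem~\ref{thm_B}, with
$c=1$. It has full support and no atoms, so we may regard it as a measure on the
intervals $U_i$. Let $b(u)$ be the value of $\beta$ on the segment of $U_i$ from $o_i$
to $u$, and put $m^u=e^bm$. Since $W(z)=b(u(z))+\beta(p_z)-b(u(\sigma z))$, the
equation for $m$ says that the following rule holds for $q=p_z$:
\begin{equation}\label{eq_conf}
 \text{holonomy along a path $q$ in a stable leaf multiplies $m^u$ by $e^{\beta(q)}$.}
\end{equation}

The countably many stable leaves that contain closed orbits have $m^u$-measure zero.
Any other stable leaf is a plane, so in it the holonomy and $\beta(q)$ depend only on
the ends of $q$. Two points of $\bigcup U_i$ in such a leaf eventually have the same
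itinerary, so they are joined by paths $p_z$ and their inverses. Thus \eqref{eq_conf}
holds for all stable holonomies between the $U_i$.

Every compact arc that lies in an unstable leaf and is transverse to the flow is a
finite union of arcs which slide along stable leaves into the $U_i$. So
\eqref{eq_conf} extends $m^u$ consistently to all such arcs, as a finite measure with
full support and no atoms.

Now reverse the flow. This reverses the transverse orientation, so $-\beta$ is a
primitive of $\mu$ for the reversed flow, and \eqref{eq_bal} still holds. We obtain
measures $m^s$ on transverse arcs in stable leaves. Holonomy along a path $q$ in an
unstable leaf multiplies $m^s$ by $e^{-\beta(q)}$.

{\em Step 3: Liouville's equation.} Consider the transversal $U$ of a flow box,
singular or not. Let $b$ now denote the value of $\beta$ on the path from the vertex
along a half-axis. Choose new coordinates on $U$ by
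\[
 |dx|=e^{-b}m^u\ \text{ on the unstable half-axes},\qquad
 |dy|=e^{b}m^s\ \text{ on the stable half-axes},
\]
keeping the old signs. Let $\nu$ be the product of $m^u$ and $m^s$. That is, the
density of $\nu$ at a point $(x,y)$ is the product of two factors: the density of $m^u$
on the horizontal arc through the point, and that of $m^s$ on the vertical arc.

The measure $\nu$ does not depend on the reference coordinates. A flow segment $q$
lies in both leaves and multiplies the two factors by $e^{\beta(q)}$ and
$e^{-\beta(q)}$. So $\nu$ is a transverse invariant measure. On each $R_i$ its marginal
is equivalent to $m$. By the sentence following Theorem~\ref{thm_B}, $\nu$ is a multiple
of $\mu$. Rescale $m^s$ so that $\nu=\mu$.

Let $q_1$ be the path $(0,0)\to(x,0)\to(x,y)$ and $q_2$ the path
$(0,0)\to(0,y)\to(x,y)$. By \eqref{eq_conf} and its stable counterpart, the density of
$\mu=\nu$ at $(x,y)$ is
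\[
 \rho(x,y)=e^{\beta(q_1)}e^{-\beta(q_2)} .
\]
This is continuous and positive. Since $\beta$ is a primitive of $\mu$, the number
$\beta(q_1-q_2)$ is the signed $\mu$-area of the rectangle between the two paths. This
is equation \eqref{eq_liou}. Hence $\rho=\rho_0$ near the vertex, in every quadrant.

{\em Step 4: the charts.} For $z$ in a small box choose a leafwise path $q$ in the box
from the center to $z$, and put
\[
 t(z)=\beta(q)-\int_q\lambda_0 ,
\]
where the integral is taken over the projection of $q$ to $U$. Both terms give the
flux of $\mu$ on cycles in the box, so $t$ is well defined. It is continuous, and by
Step 1 it is strictly increasing along orbits. By invariance of domain, $(t,x,y)$ is a
chart. In it, $\beta=\int(dt+\lambda_0)$.

Away from the singular orbits, two such charts are related by
\[
 (t,x,y)\mapsto\bigl(t+k(x,y),f(x),g(y)\bigr).
\]
The maps $f$ and $g$ are $C^1$, because $m^u$ and $m^s$ have continuous positive
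densities in both charts. They satisfy
\[
 f'(x)\,g'(y)\,\rho_0(f(x),g(y))=\rho_0(x,y).
\]
Fixing one variable at a time shows that they are smooth. The increments of $k$ along
horizontal and vertical segments are the integrals of the smooth closed form
$\lambda_0-(f,g)^*\lambda_0$, so $k$ is smooth as well.

We have obtained a smooth structure off the singular orbits in which the forms
$dt+\lambda_0$ agree on overlaps. They define a contact form $\alpha$, whose Reeb flow is
$\varphi$ timed by $\beta$. This proves (2) and the last sentence of the theorem.

{\em It remains to show that {\rm(1)} implies {\rm(3)}.} We use an invariant curvature, in
the spirit of \cite{Ghy87}. Write $\omega$ for the invariant measure
$\alpha\wedge d\alpha$. The function
\[
 K=\rho^{-1}\,\partial_x\partial_y\log\rho
\]
is unchanged by coordinate changes $(x,y)\mapsto(f(x),g(y))$. So it is a continuous
flow-invariant function off the singular orbits, and by transitivity it is constant.

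For a coordinate change between two boxes at a singular orbit, $f'(x)g'(y)$ is a ratio
of continuous positive functions. Comparing adjacent quadrants shows that $|f'|$ is
continuous at the vertex, with the same value on all unstable half-axes. A partition of
unity therefore gives measures $m^u$ on transverse unstable arcs which in each box have
the form $e^a|dx|$, with $a$ continuous. In a box, define $\beta$ on a stable path to be
the increment of $a$, and on an unstable path to be the increment of $a-\log\rho$.
These rules are independent of the box and agree on flow segments. Moreover
\eqref{eq_conf} holds. For a rectangle $Q=[x_0,x_1]\times[y_0,y_1]$ in a closed quadrant,
\[
 \beta(\partial Q)=\log\frac{\rho(x_0,y_0)\,\rho(x_1,y_1)}{\rho(x_0,y_1)\,\rho(x_1,y_0)}
 =K\,\omega(Q).
\]
So $\beta$ is a primitive of $K\omega$.

By \eqref{eq_conf}, the measure $e^{-b}m^u$ on the $U_i$ satisfies
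Theorem~\ref{thm_B}(2) with $c=1$. Hence $P=0$. The marginal of $\omega$ is absolutely
continuous with respect to this measure, so $\omega$ is a multiple of $\nu_W$. As in
Step 1, $S_nW\to\infty$ uniformly, and so $\beta(\omega)>0$.

Finally, $\beta-K\int\alpha$ is a primitive of zero, and thus a class in
$H^1(M;\real)$. It pairs trivially with $\omega$, because $d\alpha$ is exact. (Stokes'
theorem applies since $\alpha$ is bounded near the singular orbits.) Therefore
\[
 \beta(\omega)=K\int_M\alpha\wedge d\alpha,
\]
so $K>0$. The measure $K\omega$ is balanced. \qed

\begin{remark}
The theorem characterizes the manifolds asked for in \cite{EG99}. A closed orientable
3-manifold carries a pseudo-Anosov Reeb flow with $C^\infty$ splitting if and only if,
for one of its orientations, it carries a transitive pseudo-Anosov flow with a balanced
measure. In that case it carries a flow with the same local models as the branched covers
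of \cite{EG99}, allowing also an odd number of prongs. The theorem does not assert that
the flow is globally a branched cover.
\end{remark}

\section{Helicity and smooth splittings}

From now on $M$ is a rational homology sphere. Linking numbers then supply the
primitives, and a balanced measure can be found by maximization.

\subsection{Linking of invariant measures}

For smooth flows the next lemma is due to Ghys \cite{Ghy09}; see also \cite{Con95}. We
include a proof that allows singular orbits. It counts crossings as on a
Birman--Williams template \cite{BW83}.

\begin{lem}\label{lem_lk}
Let $\varphi$ be a transitive pseudo-Anosov flow on $M$. There is a unique continuous
symmetric bilinear form $\lk$ on invariant measures that gives the linking number of two
distinct closed orbits whenever one of them is generic. Every diffuse measure $\mu$ has
a unique primitive $\beta$, and $\beta(\nu)=\lk(\mu,\nu)$ for all $\nu$.
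\end{lem}

\pf Let $\gamma$ be a periodic orbit of $\Sigma$, and let $\gamma'$ be generic and
distinct from it. For each transition $i\to j$, let $\ell_{ij}$ be the path $\ell(z)$
with $z_0=i$, $z_1=j$ and $u(\sigma z)=o_j$. Apply Lemma~\ref{lem_rect} with $n=1$ to
compare each term $\ell(z)$ of $\gamma$ with $\ell_{z_0z_1}$. The rectangle that arises
consists of the parts of certain horizontal strips that lie to the left of $\sigma z$. A
horizontal strip is specified by the preceding symbol. Hence
\begin{equation}\label{eq_lk}
 \lk(\gamma,\gamma')=\lk\Bigl(\sum_{w\in\gamma}\ell_{w_{-1}w_0},\gamma'\Bigr)
 +\sum_{w\in\gamma}\ \sum_{\substack{w'\in\gamma'\\ w'_0=w_0}}
 e(w_{-1},w'_{-1},w_0)\,\mathbf 1[w'<w].
\end{equation}
Here $e$ takes values in $\{0,\pm1\}$, and $<$ is the order on futures.

Consider the union of the interiors of the $R_i$ and the open flow tubes between them.
It misses every $\ell_{ij}$. Within it, the homology class of $\gamma'$ depends linearly
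on the number of times $\gamma'$ makes each transition. So the first term of
\eqref{eq_lk} is bilinear in the transition counts of $\gamma$ and $\gamma'$.

When $\gamma$ is also generic, average \eqref{eq_lk} with the formula obtained by
exchanging the two orbits. The comparisons with $w_{-1}=w'_{-1}$ add up to constants. We
obtain
\[
 \lk(\gamma,\gamma')=\sum_{w\in\gamma}\sum_{w'\in\gamma'}k(w,w'),
\]
where $k$ is a bounded symmetric function on $\Sigma\times\Sigma$. It is continuous
except at pairs that have the same future and different preceding symbols.

These pairs form a null set for every product $\mu\times\nu$ of invariant measures.
Indeed, an atom of the marginal on $\Sigma^+$ is periodic, and almost every sequence with
that future is the periodic sequence. Thus $\iint k\,d\mu\,d\nu$ is a continuous
symmetric bilinear form on shift-invariant measures.

The right side of \eqref{eq_lk} is continuous in its first argument at measures that do
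not charge $\gamma'$. By density, our form therefore gives $\lk(\gamma,\gamma')$ for
nongeneric $\gamma$ too. It follows, again by density, that the form does not depend on
how a measure is lifted to $\Sigma$. So it descends to the flow, and it is clearly unique.

Now let $c$ be a leafwise cycle. It is null-homologous over $\real$. By \S\ref{prim}
there are rectangles $Q_a$ and numbers $q_a$ with
\[
 \lk(c,\gamma')=\sum q_a\,\#(\gamma'\cap Q_a)
\]
for all closed orbits $\gamma'$ outside finitely many leaves. Let multiples of such
orbits converge to the diffuse measure $\mu$. The correspondingly scaled linking numbers
converge to $\beta(c)=\sum q_a\mu(Q_a)$. This limit is a primitive of $\mu$, and it is the
only one because $H^1(M;\real)=0$. On a closed orbit $\gamma$ it equals
$\lk(\mu,\gamma)$, and the last claim follows by density. \qed

\medskip
The number $\lk(\mu,\mu)$ is the {\em helicity} of $\mu$.

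\subsection{Balanced measures from positive helicity}

We maximize entropy against a quadratic energy, as in mean field theory; see
\cite{BKL23} for a general account. The danger is that the maximum might concentrate on a
closed orbit. Lemma~\ref{lem_rect} rules this out.

\begin{thm}\label{thm_hel}
Let $\varphi$ be a transitive pseudo-Anosov flow on a rational homology sphere $M$.
\begin{enumerate}
\item $\varphi$ is orbit equivalent to a Reeb flow with $C^\infty$ splitting if and only
if there is an invariant measure $\mu\ne0$ with
\begin{equation}\label{eq_crit}
 h(\nu)\le\lk(\mu,\nu)\ \text{ for all }\nu,\qquad h(\mu)=\lk(\mu,\mu).
\end{equation}
\item If every nonzero invariant measure has positive helicity, then $\varphi$ is orbit
equivalent to a branched algebraic flow. Its contact form can be chosen so that
\[
 \int_M\alpha\wedge d\alpha=\max_{\nu\neq0}\frac{h(\nu)^2}{\lk(\nu,\nu)} .
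\]
\end{enumerate}
\end{thm}

\pf (1) By Theorem~\ref{thm_class} and Lemma~\ref{lem_lk}, it is enough to show that a
measure $\mu$ satisfying \eqref{eq_crit} is diffuse. We work on $\Sigma$, and write
$\|\mu\|$ for the total mass there. A loop $v$ in the transition graph determines a
periodic sequence. Let $\delta_v$ be the sum of the unit masses at its first $|v|$ shifts,
where $|v|$ is the length of $v$.

We first claim that, for loops $v_1,\ldots,v_n$ based at the same symbol $i$,
\begin{equation}\label{eq_quasi}
 \lk(\mu,\delta_{v_1\cdots v_n})\le\sum_{a=1}^n\lk(\mu,\delta_{v_a})+n\|\mu\| .
\end{equation}
Apply Lemma~\ref{lem_rect} to each block. The closed orbit of $v_1\cdots v_n$ differs
from the sum of the closed orbits of the $v_a$ by the boundaries of $n$ rectangles in
$R_i$, modulo boundaries of chains in finitely many leaves. This proves \eqref{eq_quasi}
when $\mu$ is a multiple of a generic closed orbit outside those leaves. The general case
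follows by density and continuity.

Suppose that $\mu=\mu'+c\,\delta_v$, with $\mu'$ an invariant measure and $c>0$. Then
\[
 \lk(\mu,\mu)=h(\mu)=h(\mu')\le\lk(\mu,\mu'),\qquad
 \lk(\mu,\delta_v)\ge h(\delta_v)=0 .
\]
Hence $\lk(\mu,\delta_v)=0$.

Since $\Sigma$ has positive entropy, there is a loop $v'$ based at the same symbol as $v$
such that $v$ and $v'$ are not powers of a common word. Distinct words in $v$ and $v'$
then spell distinct loops. Fix $N$, and concatenate blocks $v^av'$, with the exponents
$a\in\{1,\ldots,N\}$ chosen independently and uniformly. Let $w_n$ consist of the first
$n$ blocks. Almost surely $\delta_{w_n}/n$ converges to an invariant measure $\nu_N$.

A sequence has boundedly many parsings into blocks, so the entropy is that of the
exponents: $h(\nu_N)=\log N$. On the other hand $\delta_{v^a}=a\,\delta_v$, so
\eqref{eq_quasi} gives
\[
 \lk(\mu,\nu_N)\le\lk(\mu,\delta_{v'})+2\|\mu\| .
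\]
The right side is independent of $N$. For large $N$ this contradicts \eqref{eq_crit}. So
$\mu$ charges no periodic orbit of $\Sigma$, and it is diffuse.

(2) On the cone of shift-invariant measures consider
\[
 F(\nu)=h(\nu)-\tfrac12\lk(\nu,\nu).
\]
Entropy on $\Sigma$ is upper semicontinuous, and $h(\nu)\le C\|\nu\|$. By continuity and
compactness, the hypothesis gives $\lk(\nu,\nu)\ge\epsilon\|\nu\|^2$ for some
$\epsilon>0$. So $F$ attains its maximum at some $\mu$. The maximum is positive, because
$F$ is positive on small multiples of a measure of positive entropy. Thus $\mu\neq0$.

For every $\nu$ and every $t>0$,
\[
 0\ge F(\mu+t\nu)-F(\mu)=t\bigl(h(\nu)-\lk(\mu,\nu)\bigr)-\tfrac12t^2\lk(\nu,\nu).
\]
Letting $t\to0$ gives the inequality in \eqref{eq_crit}. For $\nu=\mu$ we may also take
$t$ small and negative, which gives the equality. By the proof of (1), $\mu$ is balanced,
and Theorem~\ref{thm_class} applies.

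For the resulting contact form,
\[
 \int_M\alpha\wedge d\alpha=\beta(\mu)=\lk(\mu,\mu)=2F(\mu).
\]
The maximum of $2F$ on the ray through $\nu$ is $h(\nu)^2/\lk(\nu,\nu)$, and the formula
follows. \qed

\subsection{Anosov flows and Dehn surgery}

Reversing the orientation of $M$ changes the sign of $\lk$. The nonzero invariant measures
form a connected set. So Theorem~\ref{thm_hel}(2) applies, for one of the two
orientations, whenever no nonzero invariant measure has zero helicity.

\begin{cor}\label{cor_anosov}
A transitive Anosov flow on a rational homology sphere either is orbit equivalent to an
algebraic flow or has an invariant probability measure of zero helicity. In particular,
every right- or left-handed transitive Anosov flow is orbit equivalent to an algebraic
flow, and no Anosov flow on a hyperbolic rational homology sphere is right- or left-handed.
\end{cor}

\pf If the helicity never vanishes, Theorem~\ref{thm_hel} gives a branched algebraic model
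with no singular orbit. This is a smooth Reeb flow with $C^\infty$ splitting. It is Anosov,
since by \eqref{eq_conf} it expands $m^u$ by $e^t$ and likewise contracts $m^s$ by $e^{-t}$.
Now apply Theorem~\ref{thm_G}. For the last clause, Anosov flows on atoroidal manifolds are
transitive \cite{BM}, and a hyperbolic manifold is not Seifert fibered. \qed

\medskip
Once singular orbits are present, hyperbolic examples are plentiful.

\begin{cor}\label{cor_dehn}
Let $N$ be a fibered hyperbolic 3-manifold with one cusp and first Betti number one. For
every slope $r$ sufficiently close to, but different from, the boundary slope of the fiber,
the filling $N(r)$ carries a branched algebraic flow for one of its orientations. In
particular it carries a pseudo-Anosov Reeb flow with $C^\infty$ splitting.
\end{cor}

\pf Such a slope has large intersection number with the slope of the closed orbits of the
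suspension flow on $\partial N$. Fried's surgery \cite{Fri83} then gives a transitive
pseudo-Anosov flow $\varphi_r$ on the rational homology sphere $N(r)$. It agrees with the
suspension flow off the core, and the fiber is a Birkhoff section. Let $w(\gamma)$ be the
intersection number of a closed orbit $\gamma\subset N$ with the fiber. For each fixed $r$,
the period of $\gamma$ under $\varphi_r$ is at most a constant times $w(\gamma)$.

Choose a basis $(m,l)$ of $H_1(\partial N;\mathbb Q)$ with $w(m)=1$ and $l$ the boundary of
the fiber. Write $r$ as the line through $m+sl$. Then $|s|\to\infty$ as $r$ approaches the
fiber slope.

The cycle $\gamma-w(\gamma)m$ bounds a rational chain $Z$ in $N$. In $N(r)$, the class $m$
bounds a multiple of the meridian disk minus $s$ times the fiber. So for disjoint closed
orbits in $N$,
\[
 \lk_r(\gamma,\gamma')=Z\cdot\gamma'-s\,w(\gamma)w(\gamma'),
\]
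and the first term does not depend on $r$. Apply Lemma~\ref{lem_lk} to one fixed filling.
Its linking form is bounded on probability measures, so
$|Z\cdot\gamma'|\le C\,w(\gamma)w(\gamma')$ for all but finitely many pairs.

If $|s|>C+1$, the linking numbers of these pairs all have the same sign, and their absolute
values are at least $w(\gamma)w(\gamma')$. By density and continuity, every nonzero invariant
measure of $\varphi_r$ has nonzero helicity of that sign. Theorem~\ref{thm_hel} now applies.
\qed

\begin{remark}
Geometric structures near pseudo-Anosov mapping tori have been obtained before by deforming a
degenerate structure; see \cite{HPS01,Dan14,Koz16}. Theorem~\ref{thm_hel} is not perturbative.
It needs no nearby structure, no orientability of the foliations, and no cohomological
nondegeneracy.
\end{remark}

\begin{remark}
Theorem~\ref{thm_hel} characterizes the flows with smooth splitting by the existence of a
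critical point of $F$, and it constructs such a point as a maximum. We do not know when the two
coincide. It would be interesting to decide {\em for which branched algebraic flows the
contact volume measure maximizes $h(\nu)^2/\lk(\nu,\nu)$.}
\end{remark}

\begin{thebibliography}{BKL23}

\bibitem[Arn86]{Arn86} V.~I. Arnold, {\em The asymptotic Hopf invariant and its
applications}, Selecta Math. Soviet. {\bf 5} (1986), 327--345.

\bibitem[BM]{BM} T.~Barthelm\'e and K.~Mann, {\em Pseudo-Anosov flows: a plane approach},
monograph, 2026.

\bibitem[BFL92]{BFL92} Y.~Benoist, P.~Foulon and F.~Labourie, {\em Flots d'Anosov \`a
distributions stable et instable diff\'erentiables}, J. Amer. Math. Soc. {\bf 5} (1992),
33--74.

\bibitem[BW83]{BW83} J.~Birman and R.~Williams, {\em Knotted periodic orbits in dynamical
systems II: knot holders for fibered knots}, Contemp. Math. {\bf 20} (1983), 1--60.

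\bibitem[Bow74]{Bow74} R.~Bowen, {\em Some systems with unique equilibrium states}, Math.
Systems Theory {\bf 8} (1974), 193--202.

\bibitem[Bru95]{Bru95} M.~Brunella, {\em Surfaces of section for expansive flows on
three-manifolds}, J. Math. Soc. Japan {\bf 47} (1995), 491--501.

\bibitem[BKL23]{BKL23} J.~Buzzi, B.~Kloeckner and R.~Leplaideur, {\em Nonlinear
thermodynamical formalism}, Ann. H. Lebesgue {\bf 6} (2023).

\bibitem[Caw93]{Caw93} E.~Cawley, {\em The Teichm\"uller space of an Anosov diffeomorphism of
$T^2$}, Invent. Math. {\bf 112} (1993), 351--376.

\bibitem[CP25]{CP25} J.~Chaidez and Y.~Pan, {\em Pseudo-Anosov Reeb flows and contact
structures}, preprint, 2025.

\bibitem[Con95]{Con95} G.~Contreras, {\em Average linking numbers of closed orbits of
hyperbolic flows}, J. London Math. Soc. {\bf 51} (1995), 614--624.

\bibitem[Dan14]{Dan14} J.~Danciger, {\em Ideal triangulations and geometric transitions},
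J. Topol. {\bf 7} (2014), 1118--1154.

\bibitem[Deh17]{Deh17} P.~Dehornoy, {\em Which geodesic flows are left-handed?}, Groups Geom.
Dyn. {\bf 11} (2017), 1347--1376.

\bibitem[EG99]{EG99} J.~Etnyre and R.~Ghrist, {\em Tight contact structures via dynamics},
Proc. Amer. Math. Soc. {\bf 127} (1999), 3697--3706.

\bibitem[Fou01]{Fou01} P.~Foulon, {\em Entropy rigidity of Anosov flows in dimension three},
Ergodic Theory Dynam. Systems {\bf 21} (2001), 1101--1112.

\bibitem[Fri83]{Fri83} D.~Fried, {\em Transitive Anosov flows and pseudo-Anosov maps},
Topology {\bf 22} (1983), 299--303.

\bibitem[Gei08]{Gei08} H.~Geiges, {\em An introduction to contact topology}, Cambridge
University Press, 2008.

\bibitem[Ghy87]{Ghy87} \'E.~Ghys, {\em Flots d'Anosov dont les feuilletages stables sont
diff\'erentiables}, Ann. Sci. \'Ecole Norm. Sup. {\bf 20} (1987), 251--270.

\bibitem[Ghy09]{Ghy09} \'E.~Ghys, {\em Right-handed vector fields \& the R\"ossler attractor},
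Japan. J. Math. {\bf 4} (2009), 47--61.

\bibitem[HPS01]{HPS01} M.~Heusener, J.~Porti and E.~Su\'arez, {\em Regenerating singular
hyperbolic structures from Sol}, J. Differential Geom. {\bf 59} (2001), 439--478.

\bibitem[Koz16]{Koz16} K.~Kozai, {\em Hyperbolic structures from Sol on pseudo-Anosov mapping
tori}, Geom. Topol. {\bf 20} (2016), 437--468.

\bibitem[Mar23]{Mar23} T.~Marty, {\em Skewed Anosov flows in dimension 3 are Reeb-like},
preprint, 2023.

\bibitem[Sig74]{Sig74} K.~Sigmund, {\em On dynamical systems with the specification property},
Trans. Amer. Math. Soc. {\bf 190} (1974), 285--299.

\bibitem[Wal01]{Wal01} P.~Walters, {\em Convergence of the Ruelle operator for a function
satisfying Bowen's condition}, Trans. Amer. Math. Soc. {\bf 353} (2001), 327--347.

\bibitem[Zun24]{Zun24} J.~Zung, {\em Pseudo-Anosov representatives of stable Hamiltonian
structures}, arXiv:2410.02186.

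\end{thebibliography}

\end{document}
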